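\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\K}{\mathbf{K}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\uK}{\underline{\mathbf{K}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{Notes on the diagonalization of the $K$-theory of algebraic stacks: integral coefficients, singularities and wild stabilizers}
\author{Claude}
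\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en showed that the rational $K$-theory of a regular Deligne--Mumford stack is computed by its stack of cyclic subgroups. We prove an integral form of this theorem, in which the cyclic subgroups are glued along their inclusions. It holds for all regular Artin stacks with affine stabilizers, and for arbitrarily singular stacks with nice stabilizers. Once $p$ is inverted, it also holds for singular and wild separated Deligne--Mumford stacks of characteristic $p$. Over a field, regularity can therefore be removed from To\"en's theorem, provided that fixed loci are derived in characteristic zero. In mixed characteristic it cannot. Our counterexample also gives a negative answer to his question on descent over the moduli space.
\end{abstract}

\textsf{Keywords:} $K$-theory, algebraic stacks, wild stabilizers.

\tableofcontents

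\section{Introduction}

In \cite[Thm.~2.4]{to}, To\"en attaches to a separated Deligne--Mumford stack $F$ a ring morphism $\phi_F$. It goes from the $K$-theory of $F$ to the \'etale $K$-theory, with cyclotomic coefficients, of its stack $C_F^t$ of tame cyclic subgroups. Globalizing a formula of Vistoli \cite{vi}, he proves that $\phi_F$ is a rational isomorphism when $F$ is regular. This statement has three restrictions: rational coefficients, finite stabilizers and regularity. We remove the first two, and examine how far the third can be removed.

Later versions for finite stabilizers \cite{vv,tv,ks,sc,sa} concern regular stacks or $G$-theory, and invert at least the orders of the cyclic subgroups. For quotients with larger stabilizers, the localization theorems of \cite{th,eg} describe $K$-theory near one prime of the representation ring. For singular stacks, derived inertia computes Hochschild homology in the tame Deligne--Mumford case \cite{fpss}. The closest work to ours is that of Elmanto, Kubrak and Sosnilo \cite{eks}. For quotient stacks with nice stabilizers in characteristic zero, they identify the completion of $K$-theory at the augmentation ideal with a limit over derived affine schemes. \\

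Section 2 contains the definitions and statements. We replace $C_F^t$ by the category of morphisms $T\times BC\to F$, with $T$ affine and $C=\Gm^r\times\mu_n$. The main theorem says that
$$\K(F)\simeq\lim_{T\times BC\to F}\K(T\times BC),$$
with no completion, and without assuming that $F$ is a quotient. The shape of this formula comes from topology: Segal's cyclic subgroups \cite{se}, derived Artin induction \cite{mnn}, and cohomology theories defined on abelian orbits \cite{ell,gm}.

The proof occupies Section 3. For torus quotients it combines a derived form of Thomason's concentration theorem with Bass's fundamental theorem. As in \cite{to}, we then globalize by means of envelopes, but ours are smooth rather than proper. They come from the local structure theorems of \cite{ahhr}. Wild singular stacks need a separate argument, because their perfect complexes are not compact.

Section 4 gives two applications, which address the problems raised at the end of \cite[\S4.1]{to}. We compute the rational $K$-theory of every separated Deligne--Mumford stack over a field, in particular that of any finite group action on a variety. We then show that rational $K$-theory satisfies descent on the moduli space over a field, and that it does not over $\Z/4$.

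The last section shows that the remaining hypotheses cannot be omitted. We do not describe the $K$-theory of all singular Artin stacks, and we do not study To\"en's covariant morphism $\psi_F$. \\

\textit{Notations and conventions:} \\

We fix a noetherian scheme $S$. A \emph{stack} is an Artin stack of finite type over $S$ with separated, quasi-compact diagonal. It is underived unless we say otherwise. Derived geometry is based on simplicial commutative rings. The groups $\mu_n$, $GL_n,\dots$ and their classifying stacks are taken over $\Z$ unless a base is specified. Categories are $\infty$-categories, limits are homotopy limits, and equivalences are called isomorphisms.

An algebraic group over a field is \emph{nice} if it is an extension of a finite \'etale group of order prime to the characteristic by a group of multiplicative type. Subgroups of nice groups are nice, and a nice unipotent group is trivial. A Deligne--Mumford stack has nice stabilizers exactly when it is tame.

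We write $\K$ for the non-connective $K$-theory of perfect complexes, and $\G$ for the $K$-theory of coherent sheaves. For a subring $\Lambda\subset\Q$, the spectrum $\K_\Lambda$ is obtained by inverting the primes that are invertible in $\Lambda$. Thus $\K_\Z=\K$. The nerve of a morphism $W\to F$ is written $W_\bullet$.

\section{The diagonalization morphism}

We call \emph{cyclic group} a group scheme $C=\Gm^r\times\mu_n$, with $r\geq0$ and $n\geq1$. These are the diagonalizable groups of finite type whose character group $C^*$ has cyclic torsion. A quotient of a cyclic group is therefore cyclic.

A \emph{test scheme} is a connected derived affine $S$-scheme $T=\Spec B$, such that $\pi_0B$ is of finite type over $S$ and each $\pi_iB$ is a finite $\pi_0B$-module.

\begin{df}
A cyclic gerbe is a derived stack $T\times BC$, with $T$ a test scheme and $C$ a cyclic group. We write $\cC$ for the category of cyclic gerbes and all $S$-morphisms between them. For a derived stack $F$, we write $\cC_F$ for the category of cyclic gerbes over $F$.
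\end{df}

When $T$ is an ordinary scheme, a morphism $T\times BC\to F$ is an object $s\in F(T)$ with a homomorphism $C_T\to\underline{Aut}(s)$. Splitting complexes into eigenspaces gives
$$\K_*(T\times BC)\simeq\K_*(T)\otimes\Z[C^*].$$

\begin{df}
The $K$-theory of $F$ with coefficients in characters is
$$\K^\chi_\Lambda(F):=\lim_{O\in\cC_F}\K_\Lambda(O).$$
The diagonalization morphism $\phi_F:\K_\Lambda(F)\to\K_\Lambda^\chi(F)$ is given by inverse images.
\end{df}

The following properties are formal.
\begin{itemize}
\item The morphism $\phi_F$ is a morphism of $E_\infty$-rings, functorial for all inverse images. It is an isomorphism if $F$ is a finite disjoint union of cyclic gerbes.
\item Let $h_F=\Map(-,F)$, a presheaf on $\cC$. Then $\K^\chi_\Lambda(F)$ is the spectrum of maps from $h_F$ to $\K_\Lambda$. The functor $h$ preserves fibre products, and colimits of presheaves are universal. So for any $F'\to F$,
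\begin{equation}\label{bc}
\K_\Lambda^\chi(F')\simeq\lim_{O\in\cC_F}\K_\Lambda^\chi(O\times_FF').
\end{equation}
\end{itemize}

In two important cases only subgroups of the stabilizers matter. Let $\cC_F^{rep}\subset\cC_F$ be the full subcategory of representable morphisms $O\to F$.

\begin{lem}\label{rep}
Let $F$ be a Deligne--Mumford stack, or a derived stack affine over $BD$ for a split torus $D$. Then the limit of any presheaf on $\cC_F$ can be computed on $\cC_F^{rep}$.
\end{lem}

\textit{Proof:} It suffices to find a left adjoint to the inclusion. Let $O=T\times BC\to F$, and let $T_0$ be the ordinary scheme underlying $T$. The kernel of $C_{T_0}\to\underline{Aut}(s)$ is open and closed in the first case. In the second it is the kernel of a homomorphism to $D$. In both cases it is of multiplicative type, so, $T_0$ being connected, it comes from a subgroup $C'\subset C$. Put $\overline O=T\times B(C/C')$.

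For any derived algebraic stack $Y$, the space $\Map(\overline O,Y)$ is the union of the components of $\Map(O,Y)$ on which $C'$ acts trivially. For $T=T_0$ this is the universal property of rigidification. The general case follows by deformation theory along the Postnikov tower of $T$, since inverse image along $O\to\overline O$ is fully faithful on quasi-coherent complexes. Applying this to $F$ and to the objects of $\cC_F^{rep}$ shows that $O\mapsto\overline O$ is the adjoint. $\Box$ \\

We can now state the main result. In its first two cases one may take $\Lambda=\Z$, and in the last two there is no condition on the singularities.

\begin{thm}\label{main}
Let $F$ be a stack and $\Lambda$ a subring of $\Q$. The morphism
$$\phi_F:\K_\Lambda(F)\longrightarrow\K_\Lambda^\chi(F)$$
is an isomorphism in each of the following cases.
\begin{enumerate}
\item The stack $F$ is regular and has affine stabilizers. In this case one may also restrict the limit to ordinary regular test schemes.
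\item The stack $F$ has nice stabilizers.
\item The stack $F$ is a Deligne--Mumford $\Fp$-stack with finite inertia, and $1/p\in\Lambda$.
\end{enumerate}
\end{thm}

In case (1), localization also computes $\G(Z)$ for any closed $Z\subset F$, as the fibre of $\K_\Z^\chi(F)\to\K_\Z^\chi(F-Z)$.

Let us spell out the theorem for $F=[X/\mu_\ell]$, with $X$ affine and $\ell$ prime. Write $X^h$ for the derived fixed scheme, and $\K^{B}(Y)=\lim_{T\to Y}\K(T)$. In $\cC_F^{rep}$ the gerbes with trivial group form a sieve, and the others factor uniquely through $X^h\times B\mu_\ell$. So the theorem says that the square
$$\xymatrix{\K([X/\mu_\ell])\ar[r]\ar[d]&\K(X^h\times B\mu_\ell)\ar[d]\\
\K^B([X/\mu_\ell])\ar[r]&\K^B(X^h\times B\mu_\ell)}$$
is cartesian. With rational coefficients such gluings split into products, and we recover To\"en's formula in \S\ref{rat}. \\

One would like to drop regularity for all Deligne--Mumford stacks, at least rationally. This is impossible.

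\begin{thm}\label{counter}
\begin{enumerate}
\item Let $F=\Spec\Z/4\times B(\Z/2)$. Then $\K_0(F)$ has infinite rank, whereas $\pi_0\K^\chi_\Q(F)=\Q$.
\item The presheaf $U\mapsto\K_\Q(U\times B(\Z/2))$ on $\mathbb{P}^1_{\Z/4}$ does not satisfy Zariski descent.
\end{enumerate}
\end{thm}

This is proved in \S\ref{question}.

\section{Proof of the main theorem}

Throughout this section we write $E=\K_\Lambda$ and $E^\chi=\K_\Lambda^\chi$.

\subsection{Reminders on local structure and descent}

A stack is \emph{fundamental} if it is affine over some $BGL_n$. It is \emph{linearly fundamental} if it is moreover cohomologically affine.

\begin{prop}\label{local}
Let $F$ be a stack with affine stabilizers.
\begin{enumerate}
\item The stack $F$ has a finite stratification by locally closed substacks $[X/GL_n]$, with $X$ quasi-affine.
\item If $F$ has nice stabilizers, it has a representable Nisnevich covering $W\to F$ with $W$ linearly fundamental. If $F$ has affine diagonal, this morphism can be chosen affine.
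\item Let $Z\subset F$ be closed and let $Z^+\to Z$ be smooth, with $Z^+$ linearly fundamental with nice stabilizers. Then $Z^+=W\times_FZ$ for some smooth $W\to F$ with $W$ fundamental.
\item Let $Z^+$ be a closed substack of a fundamental stack $W$, and assume that $Z^+$ is linearly fundamental with nice stabilizers. Let $g:W\to Y$ be representable on $Z^+$, where $Y$ has affine (resp.\ separated) diagonal. Then $g$ is affine (resp.\ representable) on a fundamental \'etale neighbourhood of $Z^+$. If $Z^+=W$, this holds for $g$ itself.
\end{enumerate}
\end{prop}

\textit{Proof:} For (1) see \cite[Prop.~8.2]{hr}. The other statements are Theorems 1.9, 5.1 (see also 1.13) and 1.5 of \cite{ahhr}. $\Box$

\begin{prop}\label{kfacts}
\begin{enumerate}
\item On derived stacks with nice stabilizers, $\K$ satisfies Nisnevich excision. Hence $E$ satisfies descent for representable Nisnevich coverings. Such a covering of a stack has sections over the strata of a finite stratification.
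\item The projective bundle formula holds for $\K$ on all derived stacks, and for $\G$ on all stacks. One has $\K=\G$ on regular stacks. The functor $\G$ satisfies localization and d\'evissage. It is invariant under torsors under vector bundles, these being complements of hyperplanes in projective bundles.
\item For a connective ring spectrum $A$, one has $\K_i(A)=\K_i(\pi_0A)$ for $i\leq1$, and $\Omega^\infty\tau_{\geq1}\K(A)=BGL(A)^+$. A morphism that is bijective on $\pi_i$ for $i\leq n$, where $n\geq0$, is bijective on $\K_i$ for $i\leq n+1$.
\item Let $M$ be a noetherian algebraic space. Suppose given, for the $U$ in a covering sieve of affine \'etale $M$-schemes, small idempotent complete $\Perf(U)$-linear stable categories $\cP(U)$, compatibly with base change. Then there is a unique such $\Perf(M)$-linear category $\cP$ inducing them, namely $\lim\cP(U)$. Moreover $U\mapsto E(\cP\otimes_{\Perf(M)}\Perf(U))$ is a Nisnevich sheaf on $M$.
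\end{enumerate}
\end{prop}

\textit{Proof:} See \cite{kr,hk} for (1), \cite{kh,agh} for (2), and \cite[\S9]{bgt}, \cite[\S2]{lt} for (3). Statement (4) goes back to \cite{to2}; see \cite[10.2.0.2, 10.3.2.1]{sag} and \cite[Prop.~A.15]{cmnn}. $\Box$

\subsection{Existence of envelopes}

\begin{df}\label{env}
A smooth representable morphism of stacks $W\to F$ is an envelope if it has the following two properties.
\begin{enumerate}
\item[(i)] For every field $k$ and cyclic group $C$, every morphism $\Spec k\times BC\to F$ lifts to $W$.
\item[(ii)] The morphism $E(F)\to\Tot E(W_\bullet)$ is an isomorphism.
\end{enumerate}
\end{df}

\begin{prop}\label{desc}
If $W\to F$ is smooth, representable and satisfies (i), then $E^\chi(F)\simeq\Tot E^\chi(W_\bullet)$. Consequently, if $W\to F$ is an envelope and all the $\phi_{W_n}$ are isomorphisms, then so is $\phi_F$.
\end{prop}

\textit{Proof:} A morphism $T'\times BC'\to T\times BC$ lies over a unique morphism $T'\to T$. So the families $\{T_i\times BC\to T\times BC\}$, with $\{T_i\to T\}$ a Nisnevich covering, define a topology on $\cC$. The presheaf $E$ is a sheaf for it. It is therefore enough to show that every $O=T\times BC\to F$ lifts to $W$ on a Nisnevich neighbourhood of each point $x\in T$.

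Assume first that $T$ is underived. The stack $W\times_FO$ is representable over $O$, so it has nice stabilizers. Choose a covering $W'\to W\times_FO$ as in \ref{local}(2). By \ref{local}(4), $W'$ is affine over $O$. Thus $W'=[Y/C]$, with $Y$ smooth and affine over $T$.

By (i), the morphism $\Spec k(x)\times BC\to O$ lifts to $W\times_FO$. Its source is reduced and has a single point, so it lifts further to $W'$ by \ref{kfacts}(1). This gives a $k(x)$-point of $Y^C$ above $x$. The scheme $Y^C$ is smooth over $T$ \cite[A.8.10]{cgp}. It therefore has a section on a Nisnevich neighbourhood of $x$, and this section gives the lift.

If $T$ is derived, we may assume by the above that the lift exists on its truncation. It extends along the Postnikov tower of $T$, because $W\to F$ is smooth and quasi-coherent sheaves on $O$ have no higher cohomology. $\Box$ \\

To check (ii) we use the following \emph{retraction criterion}. Let $P$ be a presheaf of spectra on the stacks that are smooth and representable over $F$. If $P$ is a retract of $Y\mapsto P(Y\times_FW)$, then $P(F)\simeq\Tot P(W_\bullet)$. Indeed, the augmented simplicial object $W_\bullet\times_FW\to W$ is split.

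For example, the bundle $\pi$ of complete flags in a vector bundle is an envelope. The retraction is $\pi_*$, and (i) holds because a vector bundle on $\Spec k\times BC$ is a sum of line bundles. By \ref{kfacts}(1), a representable Nisnevich covering of a stack with nice stabilizers is also an envelope.

\begin{thm}\label{regenv}
A regular stack $F$ with affine stabilizers has an envelope $W\to F$ such that $W$ is representable over $BD$, for some split torus $D$.
\end{thm}

\textit{Proof:} Let $Z=[X/GL_n]$ be a stratum as in \ref{local}(1). It is closed in some open $F_Z\subset F$. Let $D\subset GL_n$ be the diagonal torus. The stack $[X/D]$ is obtained from the flag bundle of $Z$ by splitting the flag step by step, that is, by a tower of torsors under vector bundles.

We now use Jouanolou's device. The scheme $X$ is the open subset of $\Spec\cO(X)$ where finitely many $D$-homogeneous functions $f_j$ do not all vanish. Give $y_j$ the weight opposite to that of $f_j$, and put
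$$X^+=\Spec\cO(X)[y_j]/\big(\textstyle\sum f_jy_j-1\big),\qquad Z^+=[X^+/D].$$
Then $Z^+\to[X/D]$ is one more torsor under a vector bundle, and $Z^+$ is linearly fundamental with nice stabilizers.

The morphism $Z^+\to Z\times BD$ is smooth, being the composite of the $D$-torsor $Z^+\to Z^+\times BD$ and a smooth morphism. By \ref{local}(3) it extends to a smooth morphism $W_Z\to F_Z\times BD$ with $W_Z$ fundamental. Applying \ref{local}(4) twice, we may assume that $W_Z\to F_Z$ is representable and $W_Z\to BD$ is affine. Note that $W_Z\times_FZ=Z^+$. Let $W=\coprod_ZW_Z$. It is representable over the classifying stack of any torus containing all the tori used.

A morphism $\Spec k\times BC\to F$ factors through some stratum $Z$. It lifts to the flag bundle, and then to $Z^+$, since torsors under vector bundles on $\Spec k\times BC$ are trivial. This proves (i).

Let $Y$ be smooth and representable over $F$. Then $\K(Y)=\G(Y)$ has a finite filtration with graded pieces $\G(Y\times_FZ)$. Homotopy invariance and direct image along the flag bundle make $\G(Y\times_FZ)$ a retract of $\G(Y\times_FZ^+)$, which is a direct factor of $\G(Y\times_FW\times_FZ)$. All of this is functorial in $Y$, by Tor-independent base change. The retraction criterion applies to each graded piece, also after localizing at $\Lambda$. This proves (ii). $\Box$ \\

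We turn to wild stacks. The next lemma is classical, and we prove it by Solomon's argument.

\begin{lem}\label{solomon}
Let $G$ be a finite group. The permutation modules $\Fp[G/G']$, for $G'$ of order prime to $p$, generate the unit ideal of $\K_0(BG_{\Fp})[1/p]$.
\end{lem}

\textit{Proof:} Brauer characters embed this ring in a finite product of rings $\Z[\zeta,1/p]$. So each maximal ideal is given by evaluating at an element $g$ of order prime to $p$, and reducing modulo a prime above some $q\neq p$. Let $c$ be the prime-to-$q$ part of $\langle g\rangle$, with normalizer $N_c$. Let $G'\subset N_c$ be the preimage of a Sylow $q$-subgroup of $N_c/c$. Its order is prime to $p$, and $c$ is its only subgroup of order $|c|$. The character of $\Fp[G/G']$ at $g$ is
$$|(G/G')^g|\equiv|(G/G')^c|=[N_c:G']\not\equiv0\pmod q.\qquad\Box$$

\begin{prop}\label{wild}
Let $F$ be a Deligne--Mumford $\Fp$-stack, and let $1/p\in\Lambda$.
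\begin{enumerate}
\item If $F$ is representable over $BG$ for a finite group $G$, it has an envelope with nice stabilizers.
\item If $F$ has finite inertia, it has an envelope that is representable over some such $BG$.
\end{enumerate}
\end{prop}

\textit{Proof:} (1) Embed $G$ in $GL_n$, and let $D$ be the diagonal torus. Put
$$W=(F\times_{BGL_n}BD)\ \sqcup\coprod_{p\,\nmid\,|G'|}F\times_{BG}BG'.$$
Its stabilizers are nice, and the first component gives (i). By \ref{solomon} we can write $1=\sum a_{G'}[\Fp[G/G']]$. By the projection formula, the sum of the direct images from the other components, multiplied by the $a_{G'}$, is a retraction. This gives (ii). \\

(2) Let $M$ be the moduli space, and write $F_U=F\times_MU$. Call an affine \'etale $U\to M$ \emph{small} if $F_U\simeq[X/G]$, with $X$ affine and $G$ finite. The small $U$ form a Nisnevich covering sieve. Indeed, over the henselization of $M$ at a point, an affine \'etale atlas of $F$ has a component that is finite \'etale and surjective over $F$. The associated torsor under the symmetric group is affine, and it spreads out to a neighbourhood.

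It is then enough to prove that $U\mapsto E(F_U)$ is a Nisnevich sheaf on $M$. For in that case $\coprod F_{U_i}\to F$ is the desired envelope, for any finite Nisnevich covering by small $U_i$. We cannot apply \ref{kfacts}(4) to $\Perf(F_U)$, since we do not know that it commutes with base change. We use two subcategories that do.

For $U$ small, with $F_U=[X/G]$, consider the thick subcategories
$$\cP^c(U)\subset\cP(U)\subset\Perf(F_U).$$
The first is generated by the bundle attached to $\Fp[G]$, and the second by the bundles attached to all finite $\Fp$-representations of $G$. Both are compatible with affine \'etale base change $U'\to U$. Indeed, the base change functors preserve the generators, and they are fully faithful because the $G$-cohomology of a bounded complex commutes with flat base change. By \ref{kfacts}(4), membership in either subcategory is \'etale local on $U$.

Neither depends on the presentation. The category $\cP^c(U)$ consists of the compact objects among quasi-coherent complexes on $F_U$. In particular it is a tensor ideal of $\Perf(F_U)$. As for $\cP(U)$, we claim that it contains the bundle attached to any $\Fp$-local system on $F_U$, so that it is generated by these bundles. Over a strict henselization of $U$, the stack becomes $[X_x/G_x]$, with $X_x$ strictly local and $G_x\subset G$. A local system there is a representation $V$ of $G_x$, and $V$ is a summand of the restriction of $\mathrm{Ind}_{G_x}^GV$. This splitting spreads out to an \'etale neighbourhood, which proves the claim.

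For any quasi-compact \'etale $U\to M$, let $\cP^c(U)$ and $\cP(U)$ consist of the perfect complexes on $F_U$ that lie locally in these subcategories. The first is a tensor ideal of $\Perf(F_U)$, and the second is a tensor subcategory containing the unit. By \ref{kfacts}(4), $E(\cP^c(-))$ and $E(\cP(-))$ are Nisnevich sheaves. So is their cofibre, the sheaf of rings
$$U\longmapsto E\big(\cP(U)/\cP^c(U)\big).$$
For small $U$ this ring is zero by \ref{solomon}, since the modules $\Fp[G/G']$ are projective. Hence it is zero for all $U$. It maps to the ring $E(\Perf(F_U)/\cP^c(U))$, which must then be zero too. Thus $E(F_U)\simeq E(\cP^c(U))$, and this is a Nisnevich sheaf. $\Box$

\subsection{Quotients by a torus}

Let $D$ be a split torus with character group $\cX$. A derived stack affine over $BD$ is of the form $[\Spec A/D]$, with $A$ an $\cX$-graded simplicial commutative ring. We write $\K^D(A)$ for its $K$-theory. This is a module over $R=\K(BD)$. We write $t^m\in\pi_0R=\Z[\cX]$ for the class of $m\in\cX$.

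Given a subgroup $N\subset\cX$, we use the following notation.
\begin{itemize}
\item The subgroup $H\subset D$ is the one with character group $\cX/N$. For $Y$ over $BD$ we put $Y'=Y\times_{BD}BH$.
\item The multiplicative set $\Sigma$ is generated by the $1-t^m$ with $m\notin N$. An $R$-module is \emph{negligible} if each of its homotopy groups is killed by some element of $\Sigma$, which may depend on the degree.
\item For an $R$-module $Q$ we put $\Psi Q=\mathrm{Hom}_R(R[\Sigma^{-1}],Q)$. This is the limit of a tower $Q\leftarrow Q\leftarrow\cdots$ in which each element of $\Sigma$ occurs infinitely often as a transition map. The functor $\Psi$ commutes with limits, and it kills negligible modules by the Milnor sequence.
\item Given a basis $m_1,\dots,m_r$ of $N$, we write $Q/N$ for the iterated cofibre of the $1-t^{m_i}$ on $Q$. For $m\in N$, the element $1-t^m$ acts nilpotently on $\pi_*(Q/N)$.
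\end{itemize}

The first lemma constructs the derived fixed scheme of $H$, and extends Thomason's concentration theorem \cite{th} to it.

\begin{lem}\label{conc}
Let $[\Spec A/D]$ be a stack. There is a graded simplicial $A$-algebra $A_N$ with weights in $N$, whose spectrum is a finite disjoint union of test schemes, and which has the following properties.
\begin{enumerate}
\item For every graded $B$ with weights in $N$, one has $\Map(A_N,B)\simeq\Map(A,B)$.
\item The cofibre of $\K^D(A)\to\K^D(A_N)$ is negligible.
\item If $A$ is regular, then $A_N$ is an ordinary regular ring.
\end{enumerate}
\end{lem}

\textit{Proof:} Let $P_n$ be the free graded simplicial ring on one generator of homotopical degree $n$ and of weight $m\notin N$. To \emph{kill} a class of weight $m$ in $\pi_nB$ is to replace $B$ by $B\otimes_{P_n}\Z$. This does not change $\pi_i$ for $i<n$, and it divides $\pi_n$ by the submodule generated by the class.

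Let $I\subset A$ be the ideal generated by the elements with weight outside $N$. Finitely many such elements generate $I$, and killing them gives $A^{(0)}$. Suppose that $A^{(n-1)}$ is noetherian and that its $\pi_i$ have weights in $N$ for $i<n$. The part of $\pi_n$ with weights outside $N$ is then a direct summand as a $\pi_0$-module, so it is finitely generated. Killing homogeneous generators gives $A^{(n)}$. Let $A_N$ be the colimit. It has weights in $N$, its $\pi_0$ is $A/I$, and its homotopy groups are finite modules. Property (1) holds because $\Map(P_n,B)$ is contractible when $B$ has weights in $N$. \\

For (2) we need two facts about $\K^D$. Perfect graded $B$-modules are generated by the twists $B(m)$. So $\K^D(B)$ is the filtered colimit, over the finite sets $J\subset\cX$, of the $K$-theories of the connective matrix rings $(B_{m-m'})_{m,m'\in J}$. The first fact follows: the connectivity estimates of \ref{kfacts}(3) hold for $\K^D$.

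The second fact is that $\K^D$ commutes with the realization of a simplicial object $B_\bullet$ with constant $\pi_0$. It suffices to see this for connective ring spectra. The truncation $\tau_{\leq0}\K(B_\bullet)$ is constant. The space $GL_r(B_j)$ is the union of a fixed set of components of the space of matrices, so $|BGL(B_\bullet)|\simeq BGL(|B_\bullet|)$. Hence $|BGL(B_\bullet)^+|\to BGL(|B_\bullet|)^+$ is a homology isomorphism of connected infinite loop spaces, and so an isomorphism. Finally, $\Omega^\infty$ commutes with realizations of connective spectra.

By the first fact, $\K_i^D(A^{(n)})=\K_i^D(A_N)$ for $i\leq n+1$. So it suffices to prove the following claim, which we do by induction on $n$: \emph{for every $B$ and every $P_n\to B$, the cofibre of $\K^D(B)\to\K^D(B\otimes_{P_n}\Z)$ is negligible.}

Let $n=0$, so that $P_0=\Z[x]$. Put $\overline B=B\otimes_{\Z[x]}\Z$, and let $i$ be the corresponding closed immersion. The $B$-module $\overline B$ is the cone of $x$. So $i_*$ preserves perfect complexes, and $i_*i^*=1-t^m$. The Postnikov filtration of $\Z\otimes_{\Z[x]}\Z$ has two layers: $\Z$ in weight $0$, and $\Z[1]$ in weight $m$. Tensoring with $B$ over $\Z[x]$ shows that the bimodule $\overline B\otimes_B\overline B$ is an extension of $\overline B$ by $\overline B[1]$ twisted by $m$. By additivity, $i^*i_*=1-t^m$. So $1-t^m$ kills the kernel and cokernel of $i^*$.

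Let $n\geq1$. We have $P_n=\Z\otimes_{P_{n-1}}\Z$, so $B\otimes P_n$ is obtained from $B$ by killing the zero class in $\pi_{n-1}$. By induction, the cofibre of $\K^D(B)\to\K^D(B\otimes P_n^{\otimes j})$ is negligible for all $j$. It is also connective, as $\pi_0$ does not change. Now $B\otimes_{P_n}\Z$ is the realization of the bar construction $B\otimes P_n^{\otimes\bullet}$. By the second fact, our cofibre is a realization of connective negligible modules. Its homotopy groups are computed by a first quadrant spectral sequence, so it is negligible. \\

For (3), the ring $A/I$ defines the fixed scheme of $H$, which is regular \cite[Prop.~3.1]{th}. So $\mathbb{L}_{(A/I)/A}=(I/I^2)[1]$, and this has all its weights outside $N$. The same is true of $\mathbb{L}_{A_N/A}$ by construction, and hence of $\mathbb{L}_{(A/I)/A_N}$. But the last complex has its weights in $N$, as both rings do. It is therefore zero. Since $A_N\to A/I$ is bijective on $\pi_0$, it is an isomorphism. $\Box$ \\

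The second lemma is a twisted form of Bass's fundamental theorem. It takes the place of homotopy invariance.

\begin{lem}\label{bass}
On derived stacks affine over $BD$, the presheaf of $R$-modules $Y\mapsto\K(Y)/N$ is a retract of $Y\mapsto\K(Y')$.
\end{lem}

\textit{Proof:} The morphism $Y'\to Y$ is the composite of the $\Gm$-torsors attached to $m_1,\dots,m_r$. So we may assume that $r=1$. Let $L$ be the line bundle of class $t^{m_1}$. The bundle $\mathbb{P}(\cO\oplus L)$ is the union of two line bundles $U_0$ and $U_\infty$ over $Y$, whose intersection is $Y'$. By \ref{kfacts}, $\K(Y')$ is the cofibre of
$$\K(Y)^2\simeq\K(\mathbb{P}(\cO\oplus L))\longrightarrow\K(U_0)\oplus\K(U_\infty).$$
The tautological bundle restricts to $\cO$ on one chart and to $L$ on the other. So this map is, functorially in $Y$, the endomorphism $\left(\begin{smallmatrix}1&1\\1&t^{m_1}\end{smallmatrix}\right)$ of $\K(Y)^2$ followed by the two inverse images. These inverse images are split by the zero sections. Hence the cofibre of the matrix, which is $\K(Y)/N$, is a functorial summand of $\K(Y')$. $\Box$

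\begin{prop}\label{toric}
If the stack $F$ is affine over $BD$, then $\phi_F$ is an isomorphism.
\end{prop}

\textit{Proof:} Write $F=[\Spec A/D]$. Let $Q$ be the fibre of $\phi_F$, and suppose that $Q\neq0$. \\

\textit{Choice of $N$.} Choose $N$ maximal among the subgroups of $\cX$ that have a basis for which $Q/N\neq0$. Let $m\notin N$. Put $N_1=N+\Z m$, and let $Q_1$ be the cofibre of $1-t^m$ on $Q/N$. By maximality $Q/N_1=0$, and so $Q_1/N_1=0$. The elements defining this last quotient act nilpotently on $\pi_*Q_1$. Hence $Q_1=0$.

So $\Sigma$ acts invertibly on $Q/N$, and $(\Psi Q)/N\simeq Q/N\neq0$. It also follows that the ring $\Z[\cX/N][\Sigma^{-1}]$ is not zero. The group $\cX/N$ embeds in the multiplicative group of any residue field of this ring. Its torsion is therefore cyclic, and $H$ is a cyclic group. \\

\textit{Passage to the fixed locus.} Put $F_N=[\Spec A_N/D]$. By \ref{rep} we need only consider cyclic gerbes $O=T\times BC$ that are representable over $BD$. For these, $C$ is a subgroup of $D$, and $O=[\Spec B/D]$ with $\Spec B$ a $D/C$-torsor over $T$. Call $O$ \emph{large} if $C\supset H$. In that case $B$ has weights in $N$.

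If $O$ is not large, some $m\notin N$ is trivial on $C$. On $O$, the element $t^m$ is then the class of a line bundle coming from the affine scheme $T$. So $1-t^m$ is nilpotent in $\K_0(O)$, and every $\K(O)$-module is negligible.

The gerbes that are not large form a sieve. A presheaf that vanishes on a sieve is the right Kan extension of its restriction to the complement. So $\Psi E^\chi(F)$ and $\Psi E^\chi(F_N)$ are limits over large gerbes only. By \ref{conc}(1) these two limits have the same index category, and they agree. By \ref{conc}(2) we also have $\Psi E(F)\simeq\Psi E(F_N)$. Thus $\Psi Q$ is the fibre of $\Psi\phi_{F_N}$. \\

\textit{Conclusion.} With $O$ running through $\cC_{F_N}^{rep}$, consider
$$\Psi E(F_N')\xrightarrow{\ a\ }\lim_O\Psi E(O')\xrightarrow{\ b\ }\lim_O\Psi E^\chi(O')\simeq\Psi E^\chi(F_N').$$
The last identification comes from (\ref{bc}) and \ref{rep}. The composite is an isomorphism, because $F_N'=\Spec A_N\times BH$ is a finite disjoint union of cyclic gerbes. The map $b$ is an isomorphism term by term. Indeed, if $O$ is large, then $O'=\Spec B\times BH$ is again such a union, and otherwise both terms vanish. So $a$ is an isomorphism.

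By \ref{bass}, the morphism $(\Psi\phi_{F_N})/N$ is a retract of $a$. Hence $(\Psi Q)/N=0$, a contradiction. $\Box$

\subsection{Proof of the theorem}

Each step below applies \ref{desc} to an envelope $W\to F$. Note that the $W_n$ are representable over $W$. \\

(a) \textit{$F$ is representable over $BD$ and has affine diagonal.} Take an affine Nisnevich covering as in \ref{local}(2). By \ref{local}(4), $W$ is affine over $BD$. So are the $W_n$, and \ref{toric} applies.

(b) \textit{$F$ is representable over $BD$.} Take a covering as in \ref{local}(2). Since $F$ has separated diagonal, $W_n\to W^{n+1}$ is representable and separated. So $W_n$ has affine diagonal, and (a) applies.

(c) \textit{$F$ has nice stabilizers and is representable over $BGL_n$.} Let $W$ be the flag bundle. The graded pieces of the flag define a morphism $W\to BD$. Its kernel on each stabilizer is nice and unipotent, hence trivial. So it is representable, and (b) applies.

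(d) \textit{$F$ has nice stabilizers.} Take a covering as in \ref{local}(2), and apply (c). This proves part (2).

(e) \textit{$F$ is as in part (3).} By \ref{wild}(2) we reduce to stacks representable over some $BG$. By \ref{wild}(1) we then reduce to (d).

(f) \textit{$F$ is regular with affine stabilizers.} Take the envelope of \ref{regenv}, and apply (b). \\

It remains to justify the last sentence of part (1). Redefine $\cC$ using only ordinary regular test schemes. The proofs of (\ref{bc}), \ref{rep} and \ref{desc} do not change. The stacks met in (f), (b) and (a) are smooth over $F$, hence regular. The proof of \ref{toric} then uses as test schemes only the components of $\Spec A_N$ and of $\Spec B$. The former are regular by \ref{conc}(3), and the latter are smooth over $T$. So the same proof applies. $\Box$

\section{Two applications}

In this section $S$ has finite Krull dimension, and $F$ is a Deligne--Mumford stack with finite inertia and moduli space $M$.

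\subsection{Rational and equivariant $K$-theory}\label{rat}

For a presheaf $Y$ on test schemes, put $\uK(Y)=\lim_{T\to Y}\K_\Q(T)$. Rational $K$-theory of test schemes satisfies \'etale hyperdescent \cite{tt,cmnn,cm}. So for a derived Deligne--Mumford stack $Y$ covered by test schemes, $\uK(Y)=\mathbb{H}(Y_{et},\K_\Q)$.

Let $I_nF(T)$ be the space of representable morphisms $T\times B\mu_n\to F$. This is the derived form of the cyclotomic inertia of \cite{agv}; compare \cite{fpss}. It lives over $\Z[1/n]$, and $\Gamma_n=(\Z/n)^*$ acts on it. \'Etale locally on $M[1/n]$ we have $F=[X/G]$ with $\mu_n$ constant. Then
\begin{equation}\label{inertia}
I_nF=\coprod_\rho[X^{h\rho}/Z_\rho],
\end{equation}
where $\rho$ runs through the conjugacy classes of embeddings $\mu_n\to G$, the group $Z_\rho$ is the centralizer, and $X^{h\rho}$ is the derived fixed scheme. So $I_nF$ is a derived Deligne--Mumford stack. The truncation of $\coprod_n[I_nF/\Gamma_n]$ is To\"en's $C_F^t$. Put
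$$\Theta(F)=\prod_{n\geq1}\big(\uK(I_nF)\otimes\Q(\zeta_n)\big)^{\Gamma_n}.$$
Restricting to each $T\times B\mu_n$, and sending the standard character to $\zeta_n$, gives a ring morphism $\K_\Q(F)\to\Theta(F)$. It is functorial for representable morphisms. If the $I_nF$ are replaced by their truncations, this is the morphism of \cite[Thm.~2.4(1)]{to}.

\begin{prop}\label{compare}
This morphism is the composite of $\phi_F$ and a ring isomorphism $\K_\Q^\chi(F)\simeq\Theta(F)$.
\end{prop}

\textit{Proof:} Consider the category of cyclic gerbes and representable morphisms. On it, the presheaf of representable morphisms to $F$ is the colimit of the presheaves represented by the objects of $\cC_F^{rep}$. Evaluating on $T\times B\mu_n$ gives $I_nF=\operatorname{colim}_OI_nO$. Hence $\Theta(F)=\lim_O\Theta(O)$. By \ref{rep}, it remains to see that $\K_\Q(O)\simeq\Theta(O)$ for $O\in\cC_F^{rep}$.

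Such an $O$ is of the form $T\times B\mu_d$, with $d$ invertible on $T$. The stack $I_nO$ is empty unless $n$ divides $d$, and in that case it is $\Gamma_n\times O$. Moreover $\uK(O)\simeq\K_\Q(T)$. Indeed, this can be checked \'etale locally on $T$, where $\mu_d$ is a constant finite group and has no rational cohomology. So our map is obtained from $\K_\Q(T)$ by tensoring with the isomorphism $\Q[t]/(t^d-1)\simeq\prod_{n|d}\Q(\zeta_n)$. $\Box$

\begin{cor}\label{ratcor}
If $F$ is regular, or tame, or defined over a field, then $\K_\Q(F)\simeq\Theta(F)$. If $F$ is regular or of characteristic $p>0$, then To\"en's own morphism, defined with the underived stack $C_F^t$, is a rational isomorphism.
\end{cor}

\textit{Proof:} The first statement follows from \ref{main} and \ref{compare}. If $F$ is regular, we may use ordinary regular test schemes throughout. On simplicial $\Fp$-algebras, $\K[1/p]$ depends only on $\pi_0$ \cite{lt}. $\Box$

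\begin{cor}
Let a finite group $G$ act on a separated scheme $X$ of finite type over a separably closed field $k$. There is a ring isomorphism
$$\K_*([X/G])\otimes\Q\simeq\prod_c\big(\K_*(X^{hc})\otimes\Q(\zeta_{|c|})\big)^{N_c}.$$
Here $c$ runs through the conjugacy classes of cyclic subgroups whose order is invertible in $k$, and $N_c$ is the normalizer. In positive characteristic, $X^{hc}$ may be replaced by the ordinary fixed scheme.
\end{cor}

\textit{Proof:} Combine \ref{ratcor} and (\ref{inertia}). $\Box$ \\

\textit{Remark:} In characteristic zero the derived structure is needed. Let $c=\Z/2$ act on $X=\Spec k[x]/(x^2)$ by $x\mapsto-x$. Then $X^{hc}=\Spec(k\oplus k[1])$, whose $\K_2$ is $\K_2(k)\oplus k$.

\subsection{Descent over the moduli space}\label{question}

Let $q:F\to M$ be the projection. To\"en asks in \cite[\S4.1]{to} whether
$$\K_\Q(F)\longrightarrow\mathbb{H}(M_{et},q_*\K_\Q)$$
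is always an isomorphism. As in the case of schemes \cite[11.10]{tt}, we read this with non-connective $K$-theory.

\begin{cor}
The answer is yes if $F$ is regular, or tame, or defined over a field. It is no in general.
\end{cor}

\textit{Proof:} For $U\to M$ \'etale, we have $I_n(F_U)=I_nF\times_MU$. So $U\mapsto\Theta(F_U)$ satisfies \'etale hyperdescent, and \ref{ratcor} gives the first statement. A positive answer for all the stacks $U\times B(\Z/2)$, with $U$ open in $\mathbb{P}^1_{\Z/4}$, would contradict \ref{counter}(2). $\Box$ \\

\textit{Proof of Theorem \ref{counter}:} For a noetherian ring $A$, write $\mathcal{R}(A)=\K_0(\Spec A\times B(\Z/2))$. Truncating free $A[\Z/2]$-resolutions shows that the perfect complexes on this stack form the bounded derived category of its vector bundles. So $\mathcal{R}(A)$ is the Grothendieck group of finite projective $A$-modules with an involution, modulo exact sequences.

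Let $V$ be a discrete valuation ring with uniformizer $2$ and residue field $k$. We construct a homomorphism
$$\delta:\mathcal{R}(V/4)\longrightarrow k(z)^*.$$
Let $g$ be a matrix over $V/4$ with $g^2=1$. Choose a lift $\tilde g$ over $V$, and put $e=(1-\tilde g)/2$. The matrix $h=e^2-e=(\tilde g^2-1)/4$ has entries in $V$. So the eigenvalues of $e$ are integral over $V$, and $f(z)=\det(z-e)$ lies in $V[z]$. With $\bar f$ its reduction modulo $2$, put
$$\delta(g)=\frac{\det(z-e)}{\det(z-1+e)}\bmod2=\frac{\bar f(z)}{\bar f(z+1)}.$$

We check that this does not depend on the lift. The matrix
$$\Delta=(z-e)(z-1+e)=z^2-z-h$$
is invertible over the local ring $V[z]_{(2)}$. Replacing $\tilde g$ by $\tilde g+4u$ replaces $e$ by $e-2u$. The numerator and the denominator are then multiplied respectively by
$$\det\big(1+u(2z-1-\tilde g)\Delta^{-1}\big)\quad\text{and}\quad\det\big(1-u(2z-1+\tilde g)\Delta^{-1}\big).$$
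These are quotients of monic polynomials, hence units of $V[z]_{(2)}$, and they are visibly congruent modulo $2$. So $\delta(g)$ is well defined. It is invariant under conjugation. It is multiplicative in exact sequences, as one sees by choosing block triangular lifts. This gives the homomorphism $\delta$.

For any square matrix $a$ over $k$, the matrix $g=1-2a$ is an involution over $V/4$. For this $g$, the polynomial $\bar f$ can be taken to be the characteristic polynomial of $a$. \\

(1) Take $V=\Z_{(2)}$. The image of $\delta$ contains $\bar f(z)/\bar f(z+1)$ for every monic $\bar f\in\mathbb{F}_2[z]$. A polynomial of odd degree is not invariant under $z\mapsto z+1$. So by taking one irreducible polynomial of each odd degree we get infinitely many independent elements. On the other hand $I_nF$ is empty for $n>1$. By \ref{compare}, $\K_\Q^\chi(F)=\uK(F)=\K_\Q(\Z/4)$, whose $\pi_0$ is $\Q$. \\

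(2) Let $y$ be the coordinate on $\mathbb{P}^1_{\Z/4}$. Descent would give an exact sequence
$$\mathcal{R}(\Z/4[y])_\Q\oplus\mathcal{R}(\Z/4[y^{-1}])_\Q\to\mathcal{R}(\Z/4[y^{\pm1}])_\Q\xrightarrow{\ \partial\ }\K_{-1}(\mathbb{P}^1_{\Z/4}\times B(\Z/2))_\Q.$$
Let $\xi$ be the class of the rank one involution $1-2(y+y^{-1})$. The automorphism $y\mapsto y^{-1}$ fixes $\xi$. It acts trivially on the last group, by the projective bundle formula. It exchanges the two charts, so it changes the sign of $\partial$. Hence $\partial\xi=0$, and $\xi$ comes from the first group.

Now take $V=\Z[y]_{(2)}$, so that $k=\mathbb{F}_2(y)$. Let $v$ be the order of vanishing of $\delta$ at $z=y+y^{-1}$. It is a linear form on the middle group, and $v(\xi)=1$.

A finite projective $\Z/4[y]$-module is free, so an involution of it has a lift with entries in $\Z[y]$. This ring is normal, so $f\in\Z[y][z]$. The zeros and poles of $\delta$ are then integral over $\mathbb{F}_2[y]$, and $y+y^{-1}$ is not. So $v$ vanishes on $\mathcal{R}(\Z/4[y])$, and by symmetry on $\mathcal{R}(\Z/4[y^{-1}])$. This contradicts $v(\xi)=1$. $\Box$

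\section{The case of other stabilizers}

Theorem \ref{counter} shows that part (3) of Theorem \ref{main} does not extend to mixed characteristic. We end with four examples concerning the other hypotheses. \\

\textit{All cyclic groups are needed.} Restrict the limit to a class of cyclic groups that is stable under quotients and omits some $H$. Let $F=BH$ over a field, and define $\Sigma$ and $\Psi$ using the non-trivial characters of $H$. No group of the class surjects onto $H$. So $\Psi$ kills the restricted limit, as in the proof of \ref{toric}.

Suppose that $\Psi$ also killed $\K(F)$. The tower defining $\Psi$ on $\K_0(F)=\Z[H^*]$ would then have $\lim=\lim^1=0$. A tower of countable groups with $\lim^1=0$ is Mittag-Leffler, so this tower would be pro-zero, and $0\in\Sigma$. An embedding $H^*\subset\mathbb{C}^*$ shows that this is false. \\

\textit{Non-affine stabilizers.} Let $F=BJ$, with $J$ an elliptic curve over $\mathbb{C}$. This stack is regular, and $\K_0(F)=\G_0(F)=\Z$. For $O=T\times BC\to F$, the image of $C$ in $J$ is a finite group. The average of its characters is an idempotent of $\K_0(O)\otimes\Q$. These idempotents are compatible with inverse images modulo nilpotents, and hence exactly. So they define an idempotent of $\pi_0\K_\Q^\chi(F)$. It is neither $0$ nor $1$, as one sees on a subgroup $\mu_2\subset J$. Thus $\phi_F$ is not an isomorphism for $\Lambda=\Q$. \\

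\textit{Inverting $p$ is needed.} Let $F=\Spec\Fp[\epsilon]\times B(\Z/p)$, with $\epsilon^2=0$. The Artin--Schreier covering defines a $\Ga$-torsor $X=\mathbb{A}^1\to B(\Z/p)$ over $\Fp$. It satisfies (i) of \ref{env}, and its nerve consists of affine spaces. So $\K^\chi_\Z(F)=\Tot\K(X_\bullet[\epsilon])$ by \ref{desc}.

The relative term $\K(-[\epsilon],\epsilon)$ is an \'etale sheaf \cite{mc,gh}. Hence $\K_\Z^\chi(F)$ has $\K(\Fp[\epsilon],\epsilon)^{h\Z/p}$ as a summand, where the action is trivial. The spectrum $\K(\Fp[\epsilon],\epsilon)$ is a module over $\K(\Fp)_{(p)}=\Z_{(p)}$, so it is a product of Eilenberg--MacLane spectra. Its homotopy group in degree $2i-1$ has order $p^i$ \cite{hm}. So $\pi_1\K^\chi_\Z(F)$ contains the uncountable group
$$\prod_{i\geq1}H^{2i-2}\big(\Z/p,\K_{2i-1}(\Fp[\epsilon],\epsilon)\big).$$
But $\K_1(F)$ is countable, being $\K_1$ of a countable exact category. \\

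\textit{Unipotent stabilizers on singular stacks.} Let $F=\Spec\Q[\epsilon]\times B\Ga$. Applying \ref{desc} to the torsor $\Spec\Q[\epsilon]\to F$ shows that $\K_\Z^\chi(F)$ is the limit of $\K$ over the derived affine schemes mapping to $F$. This limit is complete for the augmentation ideal of $SL_2\supset\Ga$, and Elmanto, Kubrak and Sosnilo show that it is not the completion of $\K(F)$ \cite{eks}. So $\phi_F$ is not an isomorphism. \\

In characteristic zero, the closure of the subgroup generated by one element of a linear group has the form $C$ or $C\times\Ga$. The last example therefore suggests a question, which we leave open. \\

\textit{Question:} In characteristic zero, does Theorem \ref{main} hold for all stacks with affine stabilizers, once the gerbes $T\times B(C\times\Ga)$ are added to $\cC$?

\end{document}
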